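\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,bm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tYL}{\widetilde{YL}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\vec}[1]{\bm{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The exact range of the intersection representation]{The Exact Range of the
Intersection Representation for Anisotropic Vector-valued Function Spaces}
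\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46E35, 46E40; Secondary: 42B25}
\keywords{anisotropic, dyadic ball criterion, Fubini property, intersection
representation, mixed norm, Muckenhoupt weight}

\begin{abstract}
We give a necessary and sufficient condition for a weighted anisotropic mixed-norm
Lizorkin-Triebel space of nonzero smoothness to be the intersection of the spaces
that measure smoothness in each group of variables separately. Even without weights,
the range obtained is larger than in Lindemulder's intersection representation and in
the dyadic ball criterion of Johnsen and Sickel. In Lindemulder's axiomatic setting we
remove the assumption that the underlying measure space is atomic, and we prove the
representation for the vector-valued spaces $YL$, which he left open.
\end{abstract}

\maketitle

\section{Introduction}

The boundary data of a parabolic problem with maximal $L_q$-$L_p$-regularity can be
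described either by one anisotropic mixed-norm Lizorkin-Triebel space or by separate
conditions in time and in space. The two descriptions are connected by the identity
\begin{equation}\label{eq:model}
F^{s,(a,b)}_{(p,q),r}(\R^n\times\R^m)
=\F^{s/b}_{q,r}(\R^m;L_p(\R^n))\cap L_q(\R^m;F^{s/a}_{p,r}(\R^n)).
\end{equation}
Each of the three spaces is quasi-normed by
$\norm{(2^{ks}S_kf)_k}_{L_q(\R^m)[L_p(\R^n)[\ell_r]]}$. Here $(S_k)_k$ is a
Littlewood-Paley decomposition for the dilations
$(x,y)\mapsto(\lambda^ax,\lambda^by)$, taken in $(x,y)$, in $y$ alone, and in $x$
alone, respectively.

For $p,q\in(1,\infty)$, $r=p$, $m=1$ and $s>0$, \eqref{eq:model} is due to Denk and
Kaip \cite[Proposition~3.23]{DK}. Lindemulder \cite{L} proved a general version in an
axiomatic setting modelled on that of Hedberg and Netrusov \cite{HN}. It has been
applied to weighted boundary value problems in \cite{HL}, and an approach through
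interpolation of Banach spaces is proposed in \cite[Section~7]{LL}. By
\cite[Example~5.8]{L}, \eqref{eq:model} holds if
\begin{equation}\label{eq:old}
s>an\Big(\frac1{1\wedge p\wedge r}-1\Big)+bm\Big(\frac1{1\wedge p\wedge q\wedge r}-1\Big).
\end{equation}
This is also the hypothesis of the dyadic ball criterion of Johnsen and Sickel
\cite[Lemma~3.19]{JS}, and we know of no weaker sufficient condition in the literature.

In this paper we find the exact range of validity. For \eqref{eq:model} it is the
following.

\begin{theorem}\label{thm:model}
Let $a,b,p,q\in(0,\infty)$, $r\in(0,\infty]$ and $s\in\R$. Then \eqref{eq:model} holds
if and only if either
\begin{equation}\label{eq:new}
s>\max\Big\{(an+bm)\Big(\frac1r-1\Big),\
an\Big(\frac1{1\wedge p}-1\Big)+bm\Big(\frac1{1\wedge p\wedge q}-1\Big)\Big\},
\end{equation}
or $s=0$, $r=2$ and $p,q\in(1,\infty)$.
\end{theorem}

Condition \eqref{eq:new} is strictly weaker than \eqref{eq:old} exactly when
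$q<r<1\wedge p$. For $a=b=n=m=1$ and $(p,q,r)=(1,\frac13,\frac12)$, it reads $s>2$
instead of $s>3$. Outside the stated range we show that the quasi-norms are
inequivalent already on Schwartz functions with compact spectrum. The failure therefore
does not depend on how the intersection is interpreted.

Our main result, Theorem~\ref{thm:main}, gives the exact range for $s\ne0$ with
arbitrary $A_\infty$-weights, matrix anisotropies, any number of groups of variables,
and values in any Banach space. With weights there is a gain in the normed range too.

\begin{theorem}\label{thm:power}
Let $X\ne\{0\}$ be a Banach space, $a,b\in(0,\infty)$, $p,q\in[1,\infty)$,
$r\in[1,\infty]$, $\gamma_1,\gamma_2>-1$ and $s\ne0$. Equip $\R^n$ and $\R^m$ with the
weights $|x_1|^{\gamma_1}$ and $|y_1|^{\gamma_2}$, where $x_1$ and $y_1$ are the first
coordinates. The weighted $X$-valued version of \eqref{eq:model} holds if and only if
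\[
s>a\Big(\frac{1+\gamma_1}{p}-1\Big)_++b\Big(\frac{1+\gamma_2}{q}-1\Big)_+ .
\]
\end{theorem}

The condition in \cite[Example~5.8]{L} has $an$ and $bm$ in place of $a$ and $b$.

The isotropic case is the Fubini property, which goes back to Strichartz \cite{Str}.
It says that $\norm{f}_{F^s_{p,q}(\R^d)}$ is equivalent to the sum, over the $d$
coordinate directions, of the $L_p(\R^{d-1})$-quasi-norms of the one-dimensional
$F^s_{p,q}$-quasi-norms.

\begin{corollary}\label{cor:fubini}
Let $d\ge2$, $p\in(0,\infty)$, $q\in(0,\infty]$ and $s\in\R$. Then $F^s_{p,q}(\R^d)$
has the Fubini property if and only if either $s>d(\frac1{1\wedge p\wedge q}-1)$, or
$s=0$, $q=2$ and $p>1$.
\end{corollary}

Here sufficiency is known (see \cite[Section~4]{Tri}), and our contribution is the
converse. Related effects on the line $s=d(\frac1p-1)_+$ are studied in \cite{SV}.

These results rest on two theorems in the axiomatic setting of \cite{L}. That paper
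considers a space of distributions $Y$ and two spaces of measurable functions,
$YL\subset\tYL$, over an auxiliary measure space $S$. Its Theorem~5.1 gives the
intersection representation for $\tYL$ when $S$ is atomic, and its Remark~5.2 leaves
the case of $YL$ open. In Theorem~\ref{thm:YL} we prove that $YL=\tYL$ and that the
representation holds for every $\sigma$-finite $S$. In Theorem~\ref{thm:Y} we show
that $Y=YL$ if and only if a positive averaging operator has spectral radius less
than one. For Lizorkin-Triebel spaces we then compute this spectral radius.

Several of our tools come from elsewhere. In place of differences we use sampling
series averaged over a shift, a device of Runovskii \cite{Run} for approximation in
$L_p$, $p<1$. The upper bound for the spectral radius uses the good-$\lambda$ method of
Burkholder and Gundy \cite{BG}. The lower bound superposes examples at many scales, as
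Christ and Seeger \cite{CS} do in $L_p[\ell_q]$. The step from summability to
exponential decay is a variant of Datko's argument \cite{Dat}. Growth exponents of
weights, related to our $\sigma(G)$, are used for almost diagonal operators in
\cite{BHYY}.

\subsection*{Overview}
\begin{itemize}
\item \emph{Section~\ref{sec:prelim}} fixes the anisotropy, the cubes and the
admissible function spaces.
\item \emph{Section~\ref{sec:def}} recalls $Y$, $YL$ and $\tYL$ and introduces the
averaging index.
\item \emph{Sections~\ref{sec:YL} and~\ref{sec:Y}} contain the results in the
axiomatic setting.
\item \emph{Section~\ref{sec:F}} treats weighted mixed-norm Lizorkin-Triebel spaces
and proves the results stated above.
\end{itemize}

\subsection*{Notation and convention}
We write $\N=\{0,1,\dots\}$. Throughout, $X\neq\{0\}$ is a complex Banach space and $S$
is a $\sigma$-finite measure space with points $\omega$. Identities between spaces
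include the equivalence of quasi-norms. An identity between a space of distributions
and a space of functions also asserts that the distributions are regular. Constants in
$\lesssim$ and $\eqsim$ do not depend on the functions or on the scale indices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Anisotropy and cubes}
Let $\R^d=\R^{d_1}\times\dots\times\R^{d_\ell}$ and $I=\{1,\dots,\ell\}$. Let
$\vec A=(A_1,\dots,A_\ell)$, where $A_i$ is a real $d_i\times d_i$ matrix whose
eigenvalues have positive real part. Put
\[
\alpha_i=\operatorname{tr}A_i,\qquad \alpha=\sum_i\alpha_i,\qquad
\delta_n=\bigoplus_i2^{nA_i},\qquad \jp{x}=\prod_i(1+|x_i|).
\]
For a kernel $\phi$ we write $\phi_n=2^{n\alpha}\phi(\delta_n\,\cdot)$.

Let $\rho_i$ be a continuous even $A_i$-homogeneous distance function and put
$\rho(x)=\max_i\rho_i(x_i)$. Define $\rho_i^*$ and $\rho^*$ in the same way from the
transposed matrices, and set $\Omega_n=\{\xi:\rho^*(\xi)\le2^n\}$ for $n\in\Z$. (The
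transposition is dictated by the Fourier transform. It is not displayed in \cite{L},
and it is immaterial for symmetric $A_i$.) A function $f$ on $\R^d\times S$
\emph{has spectrum in} a compact set $\Omega$ if, for a.e.\ $\omega$,
$f(\cdot,\omega)$ agrees a.e.\ with a smooth function of polynomial growth whose
Fourier transform is supported in $\Omega$.

By \cite[Theorem~11]{Chr}, after relabelling the generations, there are countable
partitions $\D^i_n$ ($n\in\N$) of $\R^{d_i}$, up to null sets, with the following
properties. The partition $\D^i_{n+1}$ refines $\D^i_n$, and each $Q\in\D^i_n$ contains
a $\rho_i$-ball and is contained in a $\rho_i$-ball, both of radius $\eqsim2^{-n}$. In
particular $|Q|\eqsim2^{-n\alpha_i}$.

For $\emptyset\ne J\subset I$, products of such sets over $i\in J$ are called
\emph{cubes of level $n$} in the variable $x_J=(x_i)_{i\in J}$. We write $\E^J_n$ for
the operator that averages over these cubes in $x_J$. More generally, an index $J$
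means that an object is formed in the variable $x_J$ only. It is omitted when $J=I$.

\subsection{Admissible function spaces}
Let $\vec r\in(0,\infty)^\ell$. Let $M_i$ be the $L_{r_i}$-maximal operator over
$\rho_i$-balls in the variable $x_i$. Following \cite[Definition~3.1]{L},
$\mathcal S(\varepsilon_+,\varepsilon_-,\vec A,\vec r,S)$ is the class of quasi-Banach
function spaces $E$ on $\R^d\times\N\times S$ with the Fatou property such that
$M_\ell\cdots M_1$ is bounded on $E$ and
\[
\norm{(g_{n+k})_n}_E\lesssim2^{-\varepsilon_+k}\norm g_E,\qquad
\norm{(g_{n-k})_n}_E\lesssim2^{\varepsilon_-k}\norm g_E,\qquad k\in\N .
\]
Terms with negative index are zero. From now on $E$ belongs to this class. Each $M_i$
is then bounded on $E$. By the Aoki--Rolewicz theorem, $\norm\cdot_E$ is equivalent to
a $\kappa$-norm for some $\kappa\in(0,1]$. Hence
\begin{equation}\label{eq:tail}
\Big\|\Big(\sum_{k\ge n}|g_k|\Big)_n\Big\|_E\lesssim\norm g_E
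\qquad\text{if }\varepsilon_+>0 .
\end{equation}
In that case $\sum_k|g_k(\cdot,\omega)|$ belongs to the mixed-norm space
$L_{\vec r,\mathrm{loc}}(\R^d)$ for a.e.\ $\omega$, by \cite[Lemma~3.8]{L}.

Put $t=\min\{1,r_1,\dots,r_\ell\}$. Fix $N>d$ so large that
$(1+|x_i|)^{-N}\lesssim(1+\rho_i(x_i))^{-\alpha_i-1}$ for all $i$, and put
$N'=N+N/t$. Define
\[
\M_ng(x)=\Big(2^{n\alpha}\int_{\R^d}\jp{\delta_n(x-y)}^{-N}\norm{g(y)}_X^t\,dy\Big)^{1/t}.
\]
Then $\M_{n+1}g\eqsim\M_ng\lesssim M_\ell\cdots M_1\norm g_X$. Using also
$\jp{x+y}\le\jp x\jp y$, we obtain
\begin{equation}\label{eq:M}
\norm{(\M_ng_n)_n}_E\lesssim\norm g_{E(X)},\qquad
\M_ng(x)\le\jp{\delta_n(x-y)}^{N/t}\M_ng(y).
\end{equation}
In particular, if $g\in E(X)$, then for a.e.\ $\omega$ the functions
$\M_ng_n(\cdot,\omega)$ are finite everywhere.

The next lemma is a standard form of the inequalities of Plancherel--P\'olya and Peetre.

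\begin{lemma}\label{lem:PP}
Let $c\in\N$ and $|\phi|\lesssim\jp\cdot^{-N'}$.
\begin{enumerate}[(i)]
\item If $g:\R^d\to X$ has spectrum in $\Omega_{n+c}$, or is constant on the cubes of
level $n$, then $\norm g_X\lesssim\M_ng$ and $|\phi_n|*\norm g_X\lesssim\M_ng$.
\item For every measurable $g\ge0$ we have $|\phi_n|*g\lesssim\M_n\E_ng$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The second estimate follows from the first and \eqref{eq:M}. The first is clear
for functions that are constant on cubes. In the other case it suffices to take $n=0$
and to estimate $g(0)$. Multiplying $g$ by a fixed Schwartz function with compact
spectrum and value $1$ at the origin, we may assume that $g$ is a Schwartz function
with spectrum in a fixed compact set. Then $g=\eta*g$ for a fixed Schwartz function
$\eta$. The finite number $F=\sup_y\norm{g(y)}_X\jp y^{-N/t}$ therefore satisfies
\[
F\lesssim\int\norm{g(z)}_X\jp z^{-N/t}\,dz\le F^{1-t}\M_0g(0)^t .
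\]

(ii) As $y$ runs through a cube of level $n$, $\jp{\delta_n(x-y)}$ varies by a bounded
factor. So for $\phi=\jp\cdot^{-N'}$ we have $\phi_n*g\eqsim\phi_n*\E_ng$, and (i)
applies.
\end{proof}

\section{Definitions and Basic Properties}\label{sec:def}

Fix a Schwartz function $\varphi=\bigotimes_i\varphi^i$ such that
$0\le\hat\varphi^i\le1$, $\hat\varphi^i=1$ on $\{\rho_i^*\le\frac54\}$ and
$\hat\varphi^i=0$ on $\{\rho_i^*\ge\frac74\}$. Put $P_nf=\varphi_n*f$ for $n\in\N$,
$P_{-1}=0$ and $S_n=P_n-P_{n-1}$.

\begin{definition}\label{def:spaces}
The space $Y(E;X)$ consists of all $f\in L_0(S;\mathcal S'(\R^d;X))$ for which
$\norm f_Y=\norm{(S_nf)_n}_{E(X)}$ is finite. If $\varepsilon_+>0$, we also define two
spaces of strongly measurable functions $f:\R^d\times S\to X$.
\begin{enumerate}[(i)]
\item $f\in YL(E;X)$ if $f=\sum_nf_n$ a.e., where $(f_n)_n\in E(X)$ and $f_n$ has
spectrum in $\Omega_{n+1}$. The quasi-norm is the infimum of $\norm{(f_n)_n}_{E(X)}$.
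\item $f\in\tYL(E;X)$ if there is $0\le g\in E$ such that, for every $x^*\in X^*$,
$\jp{f,x^*}=\sum_nf_{x^*,n}$ a.e., where $f_{x^*,n}$ has spectrum in $\Omega_{n+1}$ and
$|f_{x^*,n}|\le\norm{x^*}g_n$. The quasi-norm is the infimum of $\norm g_E$.
\end{enumerate}
\end{definition}

These are the spaces $Y^{\vec A}(E;X)$, $YL^{\vec A}(E;X)$ and $\tYL{}^{\vec A}(E;X)$
of \cite{L}. For the first, this is \cite[Proposition~3.19]{L}. For the other two,
\cite{L} asks for convergence in $L_0(S;L_{\vec r,\mathrm{loc}})$. By the statement
after \eqref{eq:tail} and dominated convergence, this gives the same spaces.

If $x_{I\setminus J}$ is regarded as part of the point of $S$, then $E$ is admissible
in the variable $x_J$, with the same $\varepsilon_\pm$. We denote the resulting spaces
by $Y_J(E;X)$, $YL_J(E;X)$ and $\tYL_J(E;X)$. In the notation of \cite[Section~5]{L},
$Y_J(E;X)=Y^{\vec A_J}(E_{[d;J]};X)$. Since $S$ is arbitrary, what we prove for $J=I$
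and general $E$ holds for every $J$. The letters $J_1,\dots,J_L$ always denote a
partition of $I$ into nonempty sets.

\begin{definition}\label{def:beta}
Let $y_J(E)$ be the cone of all $0\le g\in E$ such that $g_n=\E^J_ng_n$ for every $n$.
On this cone put
\[
(T_Jg)_n=\E^J_ng_{n+1},\qquad H_J=\sum_{j\ge0}T_J^j,\qquad\text{so that}\quad
(H_Jg)_n=\E^J_n\sum_{k\ge n}g_k .
\]
Let $\norm{T_J^j}$ be the best constant in $\norm{T_J^jg}_E\le C\norm g_E$ for
$g\in y_J(E)$. The \emph{averaging index} of $E$ in the variable $x_J$ is
\[
\beta_J(E)=\lim_{j\to\infty}\frac1j\log_2\norm{T_J^j}=\inf_{j\ge1}\frac1j\log_2\norm{T_J^j}.
\]
\end{definition}

The limit exists by submultiplicativity. We call a sequence \emph{simple} if it has
finitely many nonzero terms and each of them vanishes for $x$ outside a bounded set.
By the Fatou property, bounds for $T_J^j$ and $H_J$ need only be checked on simple
sequences.

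\begin{lemma}\label{lem:beta}
\begin{enumerate}[(i)]
\item $\norm{T_J^j}\lesssim2^{j(\sum_{i\in J}\alpha_i(1/r_i-1)_+-\varepsilon_+)}$ for
$j\in\N$.
\item $\beta_J(E)<0$ if and only if $H_J$ is bounded on $y_J(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u\ge0$ be constant on the cubes of level $n+j$ in $x_i$. The embedding
$\ell_{r_i\wedge1}\subset\ell_1$ gives
$\E^{\{i\}}_nu\lesssim2^{j\alpha_i(1/r_i-1)_+}M_iu$. Apply this for one $i\in J$ after
the other, and use the bound for the shift.

(ii) If $\beta_J(E)<0$, then $\sum_j\norm{T_J^j}^\kappa<\infty$. Conversely,
$(j+1)T_J^jg\le H_J^2g$. So if $H_J$ is bounded, then $\norm{T_J^j}<1$ for large $j$.
\end{proof}

\section{An Intersection Representation for Spaces of Functions}\label{sec:YL}

\begin{theorem}\label{thm:YL}
Let $E\in\mathcal S(\varepsilon_+,\varepsilon_-,\vec A,\vec r,S)$ with
$\varepsilon_+>0$. Then
\[
YL(E;X)=\tYL(E;X)=\bigcap_{l=1}^LYL_{J_l}(E;X)=\bigcap_{l=1}^L\tYL_{J_l}(E;X).
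\]
\end{theorem}

The proof uses two lemmas, in which $X$ is separable. The first turns approximations
in the separate variables into a local approximation in all variables. The second
glues the local approximations together.

Fix $h>0$ and $c\in\N$ with $\Omega_0\subset(-1/h,1/h)^d$ and
$[-2/h,2/h]^d\subset\Omega_c$. Let $\mathcal B_n$ be the space of smooth
$v:\R^d\to X$ with spectrum in $\Omega_{n+c}$ and $\M_nv(0)<\infty$.

\begin{lemma}\label{lem:sampling}
Let $D$ be a countable norming subset of the unit ball of $X^*$. Let $f:\R^d\to X$ and
$\Gamma:\R^d\to[0,\infty)$ be measurable, with $\M_nf(0)$ and $\M_n\Gamma(0)$ finite.
Suppose that for every $l$ and every $x^*\in D$ there is a measurable function $v$,
with spectrum in $\Omega_n^{J_l}$ in the variable $x_{J_l}$, such that
$|\jp{f,x^*}-v|\le\Gamma$ a.e. Then
\[
\inf_{u\in\mathcal B_n}\M_n(f-u)(x)\lesssim\M_n\Gamma(x),\qquad x\in\R^d .
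\]
\end{lemma}

\begin{proof}
By dilation and translation we may take $n=0$ and $x=0$. We use Borel representatives
and write $[g]=\M_0g(0)^t$. Choose $\chi\in\mathcal S(\R)$ with $\hat\chi=1$ on
$[-1,1]$ and $\operatorname{supp}\hat\chi\subset[-2,2]$, where
$\hat\chi(\xi)=\int\chi(x)e^{-\mathrm ix\xi}dx$. Let $\chi_J$ be its tensor power in
the $d_J=\sum_{i\in J}d_i$ coordinates of $x_J$. For $\theta\in[0,1)^d$ put
\[
R^J_\theta g(x)=\sum_{k\in\Z^{d_J}}g\big(h(k+\theta_J),x_{I\setminus J}\big)\,
\chi_J(x_J/h-k-\theta_J).
\]
Define $|R^J_\theta|$ in the same way with $|\chi_J|$ in place of $\chi_J$. For
$g\ge0$, the subadditivity of $u\mapsto u^t$ and the decay of $\chi$ give
\[
\big[|R^J_\theta|g\big]\lesssim\sum_k\int\big(g^t\jp\cdot^{-N}\big)
\big(h(k+\theta_J),x_{I\setminus J}\big)\,dx_{I\setminus J}.
\]
Integrating in $\theta_J$, we find
\begin{equation}\label{eq:R}
\int_{[0,1)^{d_J}}\big[|R^J_\theta|g\big]\,d\theta_J\lesssim[g].
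\end{equation}
Hence all series below converge absolutely for a.e.\ $(x,\theta)$. Moreover, changing
$g$ on a null set changes $R^J_\theta g(x)$ only on a null set of $(x,\theta)$.

For a.e.\ $\theta$ the sum $\sum_k(\norm f_X^t\jp\cdot^{-N})(h(k+\theta))$ is finite,
so the samples of $f$ grow at most polynomially. Together with \eqref{eq:R} this shows
that $R^I_\theta f\in\mathcal B_0$ for a.e.\ $\theta$.

By the Poisson summation formula, $R^{J_l}_\theta v=v$ for the functions $v$ in the
hypothesis. Hence $\jp{f-R_\theta^{J_l}f,x^*}=(1-R^{J_l}_\theta)(\jp{f,x^*}-v)$.
Taking the supremum over $x^*\in D$ gives
\[
\norm{f-R^{J_l}_\theta f}_X\le\Gamma+|R^{J_l}_\theta|\Gamma\qquad\text{for a.e. }(x,\theta).
\]
Since $R^I_\theta=R^{J_1}_\theta\cdots R^{J_L}_\theta$, telescoping yields
\[
\norm{f-R^I_\theta f}_X\le\sum_{l=1}^L|R^{J_1}_\theta|\cdots|R^{J_{l-1}}_\theta|
\big(\Gamma+|R^{J_l}_\theta|\Gamma\big).
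\]
The operator $|R^{J_l}_\theta|$ depends only on $\theta_{J_l}$. We may therefore apply
\eqref{eq:R} successively in $\theta_{J_1},\theta_{J_2},\dots$, and we obtain
$\int[f-R^I_\theta f]\,d\theta\lesssim[\Gamma]$. So $u=R^I_\theta f$ satisfies the
required bound for some $\theta$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\varepsilon_+>0$ and $0\le\Gamma\in E$. Let $f:\R^d\times S\to X$ be measurable
with $\norm f_X\le\Gamma_0$. Suppose that, for a.e.\ $\omega$,
\[
\inf_{v\in\mathcal B_n}\M_n(f(\cdot,\omega)-v)(x)\le\M_n\Gamma_n(x,\omega),
\qquad n\in\N,\ x\in\R^d .
\]
Then $f\in YL(E;X)$ and $\norm f_{YL}\lesssim\norm\Gamma_E$.
\end{lemma}

\begin{proof}
Replace $\Gamma_n$ by $\Gamma_n+2^{-n\lambda}\Gamma_0$ with $\lambda>\varepsilon_-$.
This changes $\norm\Gamma_E$ by a bounded factor, and now $\M_n\Gamma_n(x,\omega)=0$
implies that $f(\cdot,\omega)=0$ a.e.

The quasi-norms $v\mapsto\M_nv(x)$, $x\in\R^d$, are equivalent to each other. For them
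$\mathcal B_n$ is separable, being a subspace of a weighted space $L_t(\R^d;X)$. Fix a
dense sequence in $\mathcal B_n$ that contains $0$. For $k\in\Z^d$, let
$v_{n,k}(\cdot,\omega)$ be its first member for which
\begin{equation}\label{eq:choice}
\M_n(f-v_{n,k})(\delta_{-n}k)\le2\,\M_n\Gamma_n(\delta_{-n}k).
\end{equation}
This choice is measurable in $\omega$, which we now suppress.

Take $\psi\in\mathcal S(\R^d)$ with $\hat\psi(0)=1$ and spectrum in $[-1,1]^d$, so that
$\sum_k\psi(\cdot-k)=1$. Put
\[
u_n(x)=\sum_{k\in\Z^d}\psi(\delta_nx-k)\,v_{n,k}(x).
\]
By Lemma~\ref{lem:PP}, \eqref{eq:M} and \eqref{eq:choice},
$\norm{v_{n,k}(x)}_X\le C_{n,\omega}\jp{\delta_nx-k}^{N/t}\jp k^{N/t}$. So the series
converges locally uniformly with a polynomial majorant. Thus $u_n$ has spectrum in
$\Omega_{n+c'}$ for a fixed $c'\in\N$.

We have $\jp{x-y}^{-N}|\psi(y-k)|^t\lesssim\jp{x-k}^{-N}\jp{k-y}^{-N}$, and the sum of
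the right-hand side over $k$ is $\lesssim\jp{x-y}^{-N}$. With \eqref{eq:choice} this
gives
\begin{align}
\M_n(f-u_n)(x)^t&\lesssim\sum_k\jp{\delta_nx-k}^{-N}\M_n(f-v_{n,k})(\delta_{-n}k)^t\notag\\
&\lesssim\sum_k\jp{\delta_nx-k}^{-N}\M_n\Gamma_n(\delta_{-n}k)^t
\lesssim\M_n\Gamma_n(x)^t .\label{eq:glued}
\end{align}
Put $f_0=u_0$ and $f_n=u_n-u_{n-1}$ for $n\ge1$. By Lemma~\ref{lem:PP},
\eqref{eq:glued} and $\norm f_X\le\Gamma_0$,
\[
\norm{f_n}_X\lesssim\M_nf_n\lesssim\M_n\Gamma_n+\M_{n-1}\Gamma_{n-1}.
\]
Hence $\norm{(f_n)_n}_{E(X)}\lesssim\norm\Gamma_E$, and $\sum_nf_n$ converges a.e.\ by
\eqref{eq:tail}.

To identify the sum, let $K\subset\R^d$ be compact and put $K'=K+\{\rho\le1\}$. Then
\[
\int_K\norm{f-u_n}_X^t\lesssim\int_{K'}\M_n(f-u_n)^t\lesssim\int_{K'}(\M_n\Gamma_n)^t .
\]
For a.e.\ $\omega$ the right-hand side tends to zero, because
$\sum_n\M_n\Gamma_n\in L_{t,\mathrm{loc}}(\R^d)$. So $f=\sum_nf_n$ a.e., and the
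shifted sequence $(f_{n-c'})_n$ is a representation as in
Definition~\ref{def:spaces}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:YL}]
A function with spectrum in $\Omega_{n+1}$ has spectrum in $\Omega^J_{n+1}$ in the
variable $x_J$. Hence $YL\hookrightarrow YL_J\hookrightarrow\tYL_J$ for every $J$. It
remains to show that $\bigcap_l\tYL_{J_l}\hookrightarrow YL$. The case $L=1$ of this
embedding gives $\tYL=YL$.

Let $f\in\bigcap_l\tYL_{J_l}(E;X)$, with majorants $g^l$ and functions $f^l_{x^*,k}$ as
in Definition~\ref{def:spaces}(ii). We may assume that $f$ takes values in a separable
closed subspace $X_0$. Choose a countable subset $D$ of the unit ball of $X^*$ that is
norming for $X_0$. Put $\Gamma_n=\sum_l\sum_{k\ge n}g^l_k$. Then
$\norm f_X\le\Gamma_0$, and $\norm\Gamma_E\lesssim\sum_l\norm{g^l}_E$ by
\eqref{eq:tail}.

For a.e.\ $\omega$ and all $n$, Lemma~\ref{lem:sampling} applies in $X_0$ to
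$f(\cdot,\omega)$ and $\Gamma_n(\cdot,\omega)$, with
$v=\sum_{k<n}f^l_{x^*,k}(\cdot,\omega)$. Lemma~\ref{lem:glue}, applied with a constant
multiple of $\Gamma$, completes the proof.
\end{proof}

\section{An Intersection Representation for Spaces of Distributions}\label{sec:Y}

Let $\mathcal T$ be the space of functions $f$ that have spectrum in some $\Omega_n$
and satisfy $(f,0,0,\dots)\in E(X)$. By Lemma~\ref{lem:PP}, it is contained in all the
spaces of Section~\ref{sec:def}.

\begin{theorem}\label{thm:Y}
Let $E\in\mathcal S(\varepsilon_+,\varepsilon_-,\vec A,\vec r,S)$ with
$\varepsilon_+>0$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\beta_I(E)<0$;
\item $Y(E;X)=YL(E;X)$;
\item $\norm f_Y\lesssim\norm f_{YL}$ for all $f\in\mathcal T$.
\end{enumerate}
\end{theorem}

Applying this to $I$ and to each $J_l$, and using Theorem~\ref{thm:YL}, we obtain:

\begin{corollary}\label{cor:Y}
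Let $\varepsilon_+>0$ and $\beta_{J_l}(E)<0$ for all $l$. Then
$\bigcap_lY_{J_l}(E;X)=YL(E;X)$, and
\begin{equation}\label{eq:IR}
Y(E;X)=\bigcap_{l=1}^LY_{J_l}(E;X)
\end{equation}
holds if and only if $\beta_I(E)<0$.
\end{corollary}

\begin{remark}
If $\varepsilon_+>\sum_i\alpha_i(1/r_i-1)_+$, then all indices $\beta_J(E)$ are
negative by Lemma~\ref{lem:beta}(i). So Corollary~\ref{cor:Y} contains
\cite[Corollary~5.3 and Theorem~5.4]{L}, and it shows that the former holds without
the assumption that $S$ is atomic.
\end{remark}

We need some test functions. For each $i$ fix $\xi^i\in\R^{d_i}\subset\R^d$ with
$\rho^*(\xi^i)=1$, and put $e^i_k(x)=\exp(\mathrm i\,\xi^i\cdot\delta_kx)$. This
function depends on $x_i$ only. Fix $m_0\in\N$ such that
$\xi^i+\Omega_{-m_0}\subset\Omega_1\setminus\Omega_{-1}$ for all $i$. If $u_k$ has
spectrum in $\Omega_{k-m_0}$, then $S_n(e^i_ku_k)=0$ for $|n-k|>1$. So, for finite sums
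of such functions and any $\varepsilon_\pm\in\R$, Lemma~\ref{lem:PP} gives
\begin{equation}\label{eq:mod}
\Big\|\sum_ke^i_ku_k\Big\|_Y\lesssim\norm{(u_k)_k}_E .
\end{equation}

Next fix a nonnegative Schwartz function $\zeta=\bigotimes_i\zeta^i$ with spectrum in
$\Omega_{-m_0}$ such that each $\zeta^i$ is at least $1$ on a large ball. Suitable
dilates and multiples of $|\varphi^i|^2$ will do. If the balls are large enough, then
$\E^J_nu\lesssim\zeta^J_n*u$ for all $u\ge0$. In particular,
\begin{equation}\label{eq:zeta}
g_k\lesssim\zeta_k*g_k\lesssim\M_kg_k,\qquad g\in y(E).
\end{equation}

\begin{lemma}\label{lem:low}
Let $\varepsilon_+>0$. Let $f=\sum_kf_k$ be a finite sum, where $(f_k)_k\in E$ and
$f_k$ has spectrum in $\Omega^J_{k+1}$ in the variable $x_J$. Then
\[
\Big\|\Big(\zeta^J_n*\sum_{k\ge n}f_k\Big)_n\Big\|_E\lesssim\norm f_{Y_J}+\norm{(f_k)_k}_E .
\]
\end{lemma}

\begin{proof}
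It suffices to consider $J=I$. Since $P_nf_k=f_k$ for $k<n$,
\[
u_n:=P_n\sum_{k\ge n}f_k=P_nf-\sum_{k<n}f_k=\sum_{k\ge n}f_k-\sum_{k>n}S_kf .
\]
By \eqref{eq:tail}, $\norm{(u_n)_n}_E\lesssim\norm f_Y+\norm{(f_k)_k}_E$. Moreover
$\zeta_n*\sum_{k\ge n}f_k=\zeta_n*u_n$, and $|\zeta_n*u_n|\lesssim\M_nu_n$ by
Lemma~\ref{lem:PP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
(a)$\Rightarrow$(b). Let $(f_k)_k\in E(X)$, where $f_k$ has spectrum in $\Omega_{k+1}$.
Put $g_k=\E_k\norm{f_k}_X$ and $F_m=\sum_{k\ge m}\norm{f_k}_X$. By
Lemma~\ref{lem:PP}(i), $g\in y(E)$ and $\norm g_E\lesssim\norm{(f_k)_k}_{E(X)}$. By
Lemma~\ref{lem:beta}, $\norm{Hg}_E\lesssim\norm g_E$. Since $\E_mF_m=(Hg)_m$,
Lemma~\ref{lem:PP}(ii) gives
\begin{equation}\label{eq:Fm}
|\phi_m|*F_m\lesssim\M_m(Hg)_m\qquad\text{whenever }|\phi|\lesssim\jp\cdot^{-N'} .
\end{equation}

The case $m=0$ shows that, for a.e.\ $\omega$, the series $f=\sum_kf_k$ converges
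absolutely in $L_1(\R^d,\jp x^{-N'}dx;X)$. So it converges both a.e.\ and in
$\mathcal S'(\R^d;X)$, with the same limit. As $S_nf_k=0$ for $k<n-1$, \eqref{eq:Fm}
also gives $\norm{S_nf}_X\lesssim\M_m(Hg)_m$ with $m=(n-1)_+$. Hence
$\norm f_Y\lesssim\norm{(f_k)_k}_{E(X)}$, which proves $YL\hookrightarrow Y$.

If $f\in Y(E;X)$, apply the above to $f_k=S_kf$. It follows that $f$ is the regular
distribution given by the pointwise sum of the $S_kf$, and that
$\norm f_{YL}\le\norm f_Y$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Restricting to a one-dimensional subspace, we may take $X=\C$. Let
$g\in y(E)$ be simple, and put $f_k=\zeta_k*g_k$ and $f=\sum_kf_k\in\mathcal T$. By
\eqref{eq:zeta}, $\norm f_{YL}\le\norm{(f_k)_k}_E\lesssim\norm g_E$ and
$(Hg)_n\lesssim\zeta_n*\sum_{k\ge n}f_k$. Lemma~\ref{lem:low} and (c) give
$\norm{Hg}_E\lesssim\norm g_E$. Now apply Lemma~\ref{lem:beta}(ii).
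\end{proof}

\begin{remark}\label{rem:Schwartz}
If $S$ is a point, the last step uses (c) only for Schwartz functions with compact
spectrum.
\end{remark}

\section{Weighted Mixed-norm Lizorkin-Triebel Spaces}\label{sec:F}

\subsection{Some notation}
In this section $S$ is a point. Let $\vec p\in(0,\infty)^\ell$, $q\in(0,\infty]$ and
$s\in\R$. For each $i$, let $w_i$ be an $A_\infty$-weight on $\R^{d_i}$ with respect to
$\rho_i$-balls. Put
\[
G=L_{p_\ell}(\R^{d_\ell},w_\ell)[\dots[L_{p_1}(\R^{d_1},w_1)]\dots],\qquad E=G[\ell^s_q],
\]
where $\norm{(a_n)_n}_{\ell^s_q}=\norm{(2^{ns}a_n)_n}_{\ell_q}$. By
\cite[Example~3.5]{L}, $E$ is admissible with $\varepsilon_+=\varepsilon_-=s$ and
sufficiently small $\vec r$. The space $Y(E;X)$ is the Lizorkin-Triebel space
$F^{s,\vec A}_{\vec p,q}(\R^d,\vec w;X)$. All lattices below are $\kappa$-normed with
$\kappa=\min\{1,p_1,\dots,p_\ell,q\}$.

For $1\le i\le\ell$, let $G_i$ be the mixed-norm space on $\R^d$ with
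\[
\text{exponents }(p_1,\dots,p_i,p_i,\dots,p_i)\quad\text{and weights }(w_1,\dots,w_i,1,\dots,1).
\]
Thus $G_\ell=G$. We also put $p_0=q$ and $G_0=L_q(\R^d)$.

Let $c_{n,j}(G_i)$ be the best constant in $\norm{\E_n\phi}_{G_i}\le C\norm\phi_{G_i}$
for functions $\phi\ge0$ that are constant on the cubes of level $n+j$. Put
$c_j(G_i)=\sup_nc_{n,j}(G_i)$. Clearly $c_{n,j}\ge1$ and
\begin{equation}\label{eq:submult}
c_{n,j+k}\le c_{n,j}\,c_{n+j,k}.
\end{equation}
We have $c_j(L_\infty)=1$. In all other cases $c_j(G_i)<\infty$, by
Lemma~\ref{lem:beta}(i) applied to $G_i[\ell_1]$. We may therefore define
\[
\sigma(G_i)=\lim_{j\to\infty}\frac1j\log_2c_j(G_i)\in[0,\infty),\qquad
s_*=\max_{0\le i\le\ell}\sigma(G_i).
\]
Unlike $\beta_I(E)$, the exponents $\sigma(G_i)$ involve only one function and one pair
of scales at a time.

\subsection{Statements of the results}

\begin{theorem}\label{thm:main}
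With the notation above, the following statements hold.
\begin{enumerate}[(i)]
\item $\beta_J(E)\le\beta_I(E)=s_*-s$ for every nonempty $J\subset I$.
\item For $s>0$, the dyadic ball criterion $Y(E;X)=YL(E;X)$ holds if and only if $s>s_*$.
\item Let $L\ge2$ and $s\ne0$. The intersection representation \eqref{eq:IR} holds if
and only if $s>s_*$. If $s\le s_*$, the quasi-norms of its two sides are inequivalent
on the Schwartz functions with compact spectrum.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:values}
\begin{enumerate}[(i)]
\item If $w_i=1$ for all $i$, then
\[
s_*=\max\Big\{\alpha\Big(\frac1q-1\Big),\
\sum_{i=1}^\ell\alpha_i\Big(\frac1{1\wedge p_1\wedge\dots\wedge p_i}-1\Big)\Big\}.
\]
\item If $p_i\ge1$ for all $i$, then $s_*=\max\{\alpha(\frac1q-1),\sigma(G)\}$ and
\begin{equation}\label{eq:product}
c_{n,j}(G)=\prod_{i=1}^\ell\ \sup_{Q\in\D^i_n}\Big(\fint_Qw_i\Big)^{1/p_i}
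\big\|(\E^{\{i\}}_{n+j}w_i)^{-1/p_i}\big\|_{L_{p_i'}(Q,\,dx_i/|Q|)} .
\end{equation}
\item If in (ii) $A_i=a_i\,\mathrm{Id}$ and $w_i(x_i)=|x_{i,1}|^{\gamma_i}$ with
$\gamma_i>-1$, then $\sigma(G)=\sum_ia_i(\frac{1+\gamma_i}{p_i}-1)_+$.
\end{enumerate}
\end{proposition}

The second term in (i) is the bound in the dyadic ball criterion for Besov spaces
\cite[Lemma~3.21]{JS}. We treat the remaining value $s=0$ only in the classical
situation.

\begin{proposition}\label{prop:zero}
Let $\ell\ge2$, $X=\C$ and $s=0$. Let $w_i=1$, $A_i=a_i\,\mathrm{Id}$ and $J_i=\{i\}$
for all $i$. If $q=2$ and $\vec p\in(1,\infty)^\ell$, then \eqref{eq:IR} holds.
Otherwise the quasi-norms are inequivalent on the Schwartz functions with compact
spectrum.
\end{proposition}

\subsection{Some lemmas}
For the upper bound on $\beta_I(E)$ we pass from $E_0$ to $E_\ell=E$ through the spaces
$E_i=G_i[\ell^s_q]$. We use Definition~\ref{def:beta} also for
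$E_0=L_\infty[\ell^s_\infty]$.

In the next two lemmas we fix $1\le i\le\ell$ and write $x=(y,z)$, with
$y=(x_1,\dots,x_{i-1})$ and $z=(x_i,\dots,x_\ell)$. Let $G'$ be the part of $G$ in the
variable $y$, so that $G'=\C$ if $i=1$. Put $Z=G'[\ell^s_q]$, $p=p_i$ and
$w(z)=w_i(x_i)$. Then
\[
E_{i-1}=L_{p_{i-1}}(dz)[Z],\qquad E_i=L_p(w)[Z],\qquad G_i=L_p(w)[G'].
\]
An $A_\infty$-weight is doubling and satisfies a reverse H\"older inequality
\cite{Cal}. So there is $\epsilon_0>0$ such that, for every $z$-cube $Q$ of level $n$,
every subcube $P$ of level $n+1$ and every measurable $F\subset Q$,
\begin{equation}\label{eq:Ainfty}
w(Q)\lesssim w(P),\qquad w(F)\lesssim(|F|/|Q|)^{\epsilon_0}w(Q).
\end{equation}
For a sequence $g$ we put $g^\star(z)=\sup_n2^{ns}\norm{g_n(\cdot,z)}_{G'}$. Note that
$g^\star(z)\le\norm{g(\cdot,z)}_Z$.

\begin{lemma}\label{lem:max}
For simple $g\in y(E_i)$ and $j\in\N$,
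\[
\norm{(T^jg)^\star}_{L_p(w)}\lesssim(1+j)^{1/p}\,2^{-js}c_j(G_i)\norm{g^\star}_{L_p(w)} .
\]
\end{lemma}

\begin{proof}
Replacing $g_n$ by $2^{ns}g_n$, we may take $s=0$. Put $c=c_j(G_i)\ge1$. By
\eqref{eq:Ainfty} there is $B\ge1$ such that $w(Q)\le B^pw(P)$ whenever $P\subset Q$
have levels $n+j$ and $n$. In view of \eqref{eq:submult}, we can choose $B$ with
$\log(Bc)\lesssim1+j$.

Let $\lambda>0$. The set $\{(T^jg)^\star>\lambda\}$ is a disjoint union of $z$-cubes
$Q$ such that $\norm{\E_ng_{n+j}}_{G'}>\lambda$ on $Q$, where $n$ is the level of $Q$.
We claim that
\begin{equation}\label{eq:weak}
\lambda^pw(Q)\le c^p\int_Q(g^\star\wedge B\lambda)^pw .
\end{equation}
If $\norm{g_{n+j}}_{G'}\le B\lambda$ on $Q$, this follows from the definition of $c$,
applied to $1_Q(z)g_{n+j}$. Otherwise $g^\star>B\lambda$ on a subcube $P$ of level
$n+j$, and \eqref{eq:weak} follows from $\lambda^pw(Q)\le(B\lambda)^pw(P)$.

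Put $\eta=2^{-1/p}/c$. The part of the integral in \eqref{eq:weak} where
$g^\star\le\eta\lambda$ can be absorbed in the left-hand side. Summing over $Q$, we get
\[
\lambda^pw\{(T^jg)^\star>\lambda\}\le2c^p\int_{\{g^\star>\eta\lambda\}}(g^\star\wedge B\lambda)^pw .
\]
Now integrate with respect to $d\lambda/\lambda$ and use
\[
\int_0^{a/\eta}(a\wedge B\lambda)^p\,\frac{d\lambda}\lambda
=a^p\Big(\frac1p+\log\frac B\eta\Big),\qquad a>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:extra}
If $H$ is bounded on $y(E_{i-1})$ and $s>\sigma(G_i)$, then $H$ is bounded on $y(E_i)$.
\end{lemma}

\begin{proof}
Let $g\in y(E_i)$ be simple and put $h=Hg$. Then $h$ is simple and
$h_n=g_n+\E_nh_{n+1}$. Define functions of $z$ by
\[
u_n=\norm{(g_k)_{k\le n}}_Z+\max_{k\le n}2^{ks}\norm{h_k}_{G'},\qquad
v_n=\norm{(h_k)_{k\le n}}_Z,\qquad v_{-1}=0.
\]
They increase with $n$ and are constant on the $z$-cubes of level $n$. Let
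$\bar u_n(z)$ be the maximum of $u_{n+1}$ over the cube of level $n$ that contains $z$.
Let $u$, $\bar u$ and $v$ be the respective suprema over $n$.

The set $\{\bar u>\lambda\}$ is a disjoint union of cubes, each of which has a subcube
of the next level inside $\{u>\lambda\}$. So
$w\{\bar u>\lambda\}\lesssim w\{u>\lambda\}$ by \eqref{eq:Ainfty}. Moreover
$u=\norm g_Z+h^\star$ and $(h^\star)^\kappa\le\sum_j((T^jg)^\star)^\kappa$. Since
$s>\sigma(G_i)$, Lemma~\ref{lem:max} yields
\begin{equation}\label{eq:ubar}
\norm{\bar u}_{L_p(w)}\lesssim\norm g_{E_i}.
\end{equation}

We claim that there are numbers $\epsilon(\eta)$, independent of $g$ and tending to
zero as $\eta\downarrow0$, such that
\begin{equation}\label{eq:good}
w\{v>2^{1/\kappa}\lambda,\ \bar u\le\eta\lambda\}\le\epsilon(\eta)\,w\{v>\lambda\},
\qquad\lambda>0 .
\end{equation}
The set $\{v>\lambda\}$ is the disjoint union, over $m\in\N$, of the cubes $Q$ of level
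$m$ on which $v_{m-1}\le\lambda<v_m$. Fix such a cube that meets
$\{\bar u\le\eta\lambda\}$. Then $u_m\le\eta\lambda$ on $Q$. For $z\in Q$ put
\[
\tau(z)=\inf\{n\ge m:\bar u_n(z)>\eta\lambda\}\in\{m,m+1,\dots,\infty\},
\]
and define
\[
\tilde g_k=1_Q\big(1_{\{m\le k<\tau\}}\,g_k+1_{\{k=\tau\}}\,h_k\big).
\]
Each set $\{\tau=k\}$ is a union of $z$-cubes of level $k$, so $\tilde g$ is a simple
element of $y(E_{i-1})$. On $Q$ we have $u_k\le\bar u_{k-1}\le\eta\lambda$ for
$m<k\le\tau$. Together with the bound for $u_m$, this gives
\begin{equation}\label{eq:stopped}
\norm{\tilde g}_Z\le2^{1/\kappa}\eta\lambda\,1_Q .
\end{equation}

On $Q$ we have $(H\tilde g)_n=1_{\{\tau\ge n\}}h_n$ for all $n\ge m$. Indeed, both
sides vanish for large $n$, and if the identity holds for $n+1$, then
\[
(H\tilde g)_n=\tilde g_n+\E_n(1_{\{\tau>n\}}h_{n+1})
=1_{\{\tau>n\}}(g_n+\E_nh_{n+1})+1_{\{\tau=n\}}h_n=1_{\{\tau\ge n\}}h_n .
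\]
At a point of $Q$ where $\bar u\le\eta\lambda$ we have $\tau=\infty$, and hence
$v^\kappa\le\lambda^\kappa+\norm{H\tilde g}_Z^\kappa$. So, within $Q$, the set on the
left of \eqref{eq:good} is contained in $F=Q\cap\{\norm{H\tilde g}_Z>\lambda\}$.

By \eqref{eq:stopped} and the hypothesis, $|F|\lesssim\eta^{p_{i-1}}|Q|$ if
$p_{i-1}<\infty$. If $p_{i-1}=\infty$, then $|F|=0$ for small $\eta$. Now
\eqref{eq:good} follows from \eqref{eq:Ainfty} by summing over $Q$.

Integrating \eqref{eq:good} against $p\lambda^{p-1}d\lambda$ gives
\[
2^{-p/\kappa}\norm v^p_{L_p(w)}\le\epsilon(\eta)\norm v^p_{L_p(w)}+\eta^{-p}\norm{\bar u}^p_{L_p(w)} .
\]
Here $\norm v_{L_p(w)}=\norm{Hg}_{E_i}$ is finite. Choose $\eta$ small and use
\eqref{eq:ubar}.
\end{proof}

The next lemma shows that none of the intermediate spaces imposes a superfluous
condition. For $i=0$ and $G=L_p(\R^d)$, the underlying phenomenon is that of
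\cite[Theorem~1.1]{CS}.

\begin{lemma}\label{lem:lower}
For $0\le i\le\ell$ we have $\beta_I(G[\ell_q])\ge\sigma(G_i)$.
\end{lemma}

\begin{proof}
For $i=\ell$, test $T^j$ on sequences with one nonzero term. This also settles the case
$i=0$, $q=\infty$, where $\sigma(G_0)=0$.

So let $i<\ell$ and $p=p_i<\infty$, and put $\sigma=\sigma(G_i)$. In this proof we write
$y=(x_1,\dots,x_i)$ and $z=(x_{i+1},\dots,x_\ell)$. Accordingly $G=G''[G']$ and
$G_i=L_p(dz)[G']$. For $i=0$ we have $G'=\C$, and all references to $x_i$ are to be
omitted. Fix $j\ge1$ and a $z$-cube $Q_0$ of level $0$. We show that
$\norm{T^j}\gtrsim2^{j\sigma}$ on $G[\ell_q]$, with a constant independent of $j$.

\emph{Step 1: one scale.} We have $c_{n,j}(G_i)>2^{j\sigma-1}$ for infinitely many $n$.
Otherwise \eqref{eq:submult} would give $c_{kj}(G_i)\le C_j2^{k(j\sigma-1)}$ for all
$k$, contrary to the definition of $\sigma$.

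For such an $n$, take $0\le\phi\in G_i$, constant on the cubes of level $n+j$, with
$\norm{\E_n\phi}_{G_i}>2^{j\sigma-1}\norm\phi_{G_i}$. The $p$-th powers of both sides
are additive over the cubes of level $n$ in $(x_i,z)$. So we may assume that $\phi$ is
supported in $\{x_i\in R_n,\ z\in Q\}$ for two cubes $R_n$ and $Q$ of level $n$.

Let $M$ be the least number of subcubes of level $n+j$ in a $z$-cube of level $n$.
Every such subcube has relative measure $\eqsim1/M$. Split the subcubes of $Q$ into
boundedly many groups with at most $M$ members, and keep the group that contributes most
to $\E_n\phi$. We obtain functions $\phi_1,\dots,\phi_M\ge0$ of $y$, not all zero, with
\[
\Big\|\frac1M\sum_{m=1}^M\E_n\phi_m\Big\|_{G'}\gtrsim2^{j\sigma}
\Big(\frac1M\sum_{m=1}^M\norm{\phi_m}_{G'}^p\Big)^{1/p}.
\]

Define $\psi_n(y,z)$ as follows. In every cube $Q'\subset Q_0$ of level $n$, choose $M$
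subcubes of level $n+j$, and let $\psi_n(\cdot,z)=\lambda_{Q'}\phi_m$ on the $m$-th of
them. Let $\psi_n=0$ elsewhere. Choose $\lambda_{Q'}>0$ so that
$\vartheta_n(z)=\norm{\psi_n(\cdot,z)}^p_{G'}$ has mean $1$ over $Q'$. Then, with
$c_0>0$ independent of $n$ and $j$,
\[
\vartheta_n(z)\lesssim2^{j\alpha},\qquad
\norm{\E_n\psi_n(\cdot,z)}_{G'}\ge2c_02^{j\sigma},\qquad z\in Q_0 .
\]

\emph{Step 2: many scales.} Choose such levels $n_1<n_2<\dots$ with
$n_{\nu+1}\ge n_\nu+j$. If $i\ge1$, put $F_\nu=\{y:x_i\in\bigcup_{\mu>\nu}R_{n_\mu}\}$.
The functions $\psi_n$ and $\E_n\psi_n$ have only finitely many different sections in
$G'$, and $|R_n|\to0$. By the absolute continuity of the integral in $x_i$, we can let
$(n_\nu)_\nu$ grow so fast that, for all $\nu$ and all $z\in Q_0$,
\[
\norm{1_{F_\nu}\psi_{n_\nu}(\cdot,z)}_{G'}\le2^{-\nu},\qquad
\norm{1_{F_\nu^c}\E_{n_\nu}\psi_{n_\nu}(\cdot,z)}_{G'}\ge c_02^{j\sigma}.
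\]

Given $K\ge1$, let $g_{n_\nu+j}=\psi_{n_\nu}$ for $1\le\nu\le K$, and let all other
terms of $g$ be zero. Then $g\in y(G[\ell_q])$ and, for $z\in Q_0$,
\begin{equation}\label{eq:manyscales}
\begin{aligned}
\norm{g(\cdot,z)}_{G'[\ell_q]}&\lesssim1+\Big(\sum_{\nu\le K}\vartheta_{n_\nu}(z)\Big)^{1/p},\\
\norm{T^jg(\cdot,z)}_{G'[\ell_q]}&\ge c_02^{j\sigma}K^{1/p}.
\end{aligned}
\end{equation}
For $i=0$ this holds because $p=q$. For $i\ge1$ it holds because the sets
$R_{n_\nu}\setminus\bigcup_{\mu>\nu}R_{n_\mu}$ are disjoint and $x_i$ is the outermost
variable of $G'$, with exponent $p$.

The function $\vartheta_{n_\nu}-1$ is constant on the cubes of level $n_{\nu+1}$ and
has mean zero on the cubes of level $n_\nu$ in $Q_0$. So these functions are orthogonal
in $L_2(Q_0)$, and they are uniformly bounded. Hence
$K^{-1}\sum_{\nu\le K}\vartheta_{n_\nu}\to1$ in $L_2(Q_0)$, and the convergence is
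bounded and a.e.\ along a subsequence. Take $G''$-quasi-norms over $Q_0$ in
\eqref{eq:manyscales}, divide by $K^{1/p}$ and pass to the limit. By dominated
convergence, $\norm{T^j}\gtrsim2^{j\sigma}$.
\end{proof}

For $J\ne I$, let $V_J$ be the cone of simple $g\in y_J(E)$ such that
$g_n=\E_0^{I\setminus J}g_n$ for all $n$. It is contained in $y(E)$, it is invariant
under $T_J$, and $T_J=T$ on $V_J$.

\begin{lemma}\label{lem:V}
The best constant in $\norm{T_J^jg}_E\le C\norm g_E$ for $g\in V_J$ equals
$\norm{T_J^j}$. In particular, $\norm{T_J^j}\le\norm{T^j}$.
\end{lemma}

\begin{proof}
Suppose that the inequality holds on $V_J$, and let $g\in y_J(E)$. By the Fatou
property we may assume that $g$ is simple and bounded. As $m\to\infty$, dominated
convergence gives $\E_m^{I\setminus J}g\to g$ and
$T_J^j\E_m^{I\setminus J}g=\E_m^{I\setminus J}T_J^jg\to T_J^jg$ in $E$. So we may also
assume that $g=\E_m^{I\setminus J}g$ for some $m$.

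For each $i\notin J$, choose a bijection $\pi:\D^i_m\to\D^i_0$ and apply, in the
variable $x_i$, the linear map
\[
1_P\mapsto\big(w_i(P)/w_i(\pi P)\big)^{1/p_i}1_{\pi P},\qquad P\in\D^i_m .
\]
These maps preserve $\norm\cdot_E$ and commute with $T_J$. Together they send $g$ into
$V_J$.
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By definition, $\beta_I(G[\ell_q^s])=\beta_I(G[\ell_q])-s$. Let $s>s_*$. On
$E_0=\ell^s_q[L_q]$ we have $\norm{T^j}\le2^{-js}c_j(G_0)$, so $H$ is bounded on
$y(E_0)$. Applying Lemma~\ref{lem:extra} for $i=1,\dots,\ell$, we find that $H$ is
bounded on $y(E)$. By Lemma~\ref{lem:beta}(ii), $\beta_I(G[\ell_q])<s$. Hence
$\beta_I(G[\ell_q])\le s_*$, and Lemma~\ref{lem:lower} gives equality. The inequality
$\beta_J(E)\le\beta_I(E)$ follows from Lemma~\ref{lem:V}.

(ii) This follows from (i) and Theorem~\ref{thm:Y}.

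(iii) If $s>s_*$, then $s>0$, and \eqref{eq:IR} follows from (i) and
Corollary~\ref{cor:Y}. Conversely, suppose that
\begin{equation}\label{eq:equiv}
\norm f_Y\eqsim\sum_l\norm f_{Y_{J_l}}
\end{equation}
for all Schwartz functions $f$ with compact spectrum. We may take $X=\C$. Let $J$ be
one of the sets $J_l$. As $L\ge2$, we can fix $i\notin J$.

For $f=e^i_k\zeta$ we have $\norm f_{Y_J}=\norm\zeta_G$, while
$\norm f_Y\lesssim2^{ks}$ by \eqref{eq:mod}. This excludes $s<0$, so $s>0$.

Let $g\in V_J$ and $\epsilon_k\in\{-1,1\}$. Put $f_k=\epsilon_ke^i_k\,(\zeta_k*g_k)$
and $f=\sum_kf_k$. By \eqref{eq:equiv}, \eqref{eq:mod} and \eqref{eq:zeta},
$\norm f_{Y_J}\lesssim\norm g_E$. Since $e^i_k$ does not depend on $x_J$,
Lemma~\ref{lem:low} gives
\[
\Big\|\Big(\sum_{k\ge n}\epsilon_ke^i_k\,(\zeta^J_n*\zeta_k*g_k)\Big)_n\Big\|_E\lesssim\norm g_E .
\]
Average the $\kappa$-th power over the signs. All exponents of $E$ are at least
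$\kappa$, so Minkowski's inequality lets us move the average inside. Khintchine's
inequality and the bound $\zeta^J_n*\zeta_k*g_k\gtrsim\E^J_ng_k$ then yield
\[
\norm{\Sigma g}_E\le C\norm g_E,\qquad\text{where}\quad
\Sigma g=\Big(\sum_{j\ge0}(T_J^jg)^2\Big)^{1/2}\in V_J .
\]
By positivity, $T_J^k\Sigma g\ge T_J^kT_J^{j-k}g=T_J^jg$ for $0\le k\le j$. Hence
$\Sigma\Sigma g\ge\sqrt{j+1}\,T_J^jg$, and Lemma~\ref{lem:V} gives
$\norm{T_J^j}\le C^2/\sqrt{j+1}$. Therefore $\beta_J(E)<0$.

This holds for every $J=J_l$, so $YL\hookrightarrow YL_{J_l}=Y_{J_l}$ by
Theorem~\ref{thm:Y}. Now \eqref{eq:equiv} gives $\norm f_Y\lesssim\norm f_{YL}$ for all
Schwartz functions with compact spectrum. By Remark~\ref{rem:Schwartz},
$\beta_I(E)<0$. By (i), this means that $s>s_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
(i) Put $\bar p_i=1\wedge p_1\wedge\dots\wedge p_i$. We claim that
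\begin{equation}\label{eq:unweighted}
c_{n,j}(G)\eqsim2^{j\sum_i\alpha_i(1/\bar p_i-1)} .
\end{equation}
Applied to the spaces $G_i$, this gives $\sigma(G_0)=\alpha(\frac1q-1)_+$ and
$\sigma(G_i)\le\sigma(G)$ for $i\ge1$, and (i) follows.

Let $G'$ be the part of $G$ in the variables $x_1,\dots,x_{i-1}$. It is
$\bar p_i$-normed. So if $\phi\ge0$ is constant on the cubes of level $n+j$ in $x_i$,
then
\[
\norm{\E^{\{i\}}_n\phi}_{G'}^{\bar p_i}\lesssim2^{j\alpha_i(1-\bar p_i)}\,
\E^{\{i\}}_n\norm\phi_{G'}^{\bar p_i}.
\]
As $\E^{\{i\}}_n$ is a contraction on $L_{p_i/\bar p_i}(\R^{d_i})$, we get
$\norm{\E^{\{i\}}_n\phi}_G\lesssim2^{j\alpha_i(1/\bar p_i-1)}\norm\phi_G$. Composing
these estimates proves the upper bound in \eqref{eq:unweighted}.

For the lower bound, split $I$ into the maximal intervals on which $\bar p_i$ is
constant. The ratio $\norm{\E_n\phi}_G/\norm\phi_G$ is multiplicative under tensor
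products, so it suffices to treat one interval. If the constant value is $1$, we use
$c_{n,j}\ge1$. Otherwise the first exponent of the interval equals that value, and we
may assume that $\bar p_i=p_1<1$ for all $i$.

Put $z=(x_2,\dots,x_\ell)$. Let $P'_1,\dots,P'_M$ be the subcubes of level $n+j$ of a
$z$-cube $Q'$ of level $n$, so that $M\eqsim2^{j(\alpha-\alpha_1)}$. (If $\ell=1$, then
$z$ is absent and $M=1$.) Choose distinct $Q_1,\dots,Q_M\in\D^1_n$ and subcubes
$P_m\subset Q_m$ of level $n+j$. For $\phi=\sum_m1_{P_m\times P'_m}$ we have
\begin{align*}
\norm{\phi(\cdot,z)}_{p_1}&\eqsim2^{-(n+j)\alpha_1/p_1}1_{Q'}(z),\\
\norm{\E_n\phi(\cdot,z)}_{p_1}&\eqsim2^{-j\alpha}(M2^{-n\alpha_1})^{1/p_1}1_{Q'}(z).
\end{align*}
The ratio is $\eqsim2^{j\alpha(1/p_1-1)}$, as required.

(ii) If $\phi\ge0$ is constant on the cubes of $\D^i_{n+j}$, then
$\int\phi^{p_i}w_i=\int\phi^{p_i}\E^{\{i\}}_{n+j}w_i$. So for $\ell=1$, formula
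\eqref{eq:product} is H\"older's inequality together with its case of equality. In
general, the upper bound follows from Minkowski's inequality, and the lower bound from
tensor products. Each factor in \eqref{eq:product} is at least $1$, and it equals $1$
for the weight $1$. Hence $\sigma(G_i)\le\sigma(G)$ for $i\ge1$. The value of
$\sigma(G_0)$ was found in (i).

(iii) We have $\E^{\{i\}}_kw_i\eqsim(2^{-ka_i}+|x_{i,1}|)^{\gamma_i}$. So cubes of level
$n$ at distance at least $2^{-na_i}$ from $\{x_{i,1}=0\}$ contribute $\eqsim1$ to the
$i$-th supremum in \eqref{eq:product}. Each of the other cubes lies in a Euclidean ball
of radius $\eqsim2^{-na_i}$ centred on this hyperplane, and boundedly many of them cover
$\{|x_i|<2^{-na_i}\}$. After rescaling, the $i$-th factor is therefore comparable,
uniformly in $n$ and $j$, to
\[
\big\|(2^{-ja_i}+\,\cdot\,)^{-\gamma_i/p_i}\big\|_{L_{p_i'}(0,1)} .
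\]
Up to a factor between $C^{-1}$ and $C(1+j)$, this equals
$2^{ja_i((1+\gamma_i)/p_i-1)_+}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Let $q=2$ and $\vec p\in(1,\infty)^\ell$. By Lizorkin's theorem \cite{Liz}, a smooth
symbol $m$ with $|\xi^\nu\partial^\nu m(\xi)|\le1$ for all $\nu\in\{0,1\}^d$ is a
Fourier multiplier on $L_{\vec p}(\R^d)$, with norm bounded in terms of $\vec p$ and
$d$. The symbols of the finite sums $\sum_n\pm S^J_n$ satisfy this condition up to a
uniform constant. The usual randomization and duality argument gives the
Littlewood-Paley identity $Y_J(E;\C)=L_{\vec p}(\R^d)$ for every $J$. This implies
\eqref{eq:IR}.

Conversely, assume \eqref{eq:equiv} and fix $i\ne i'$. For $h\in\mathcal S(\R^{d_i})$
with compact spectrum, put
\[
\Lambda(h)=\norm{(S^{\{i\}}_nh)_n}_{L_{p_i}[\ell_q]},\qquad
f(x)=h(x_i)\prod_{m\ne i}\zeta^m(x_m).
\]
Then $\norm h_{p_i}\eqsim\norm f_{Y_{\{i'\}}}\lesssim\norm f_Y\eqsim\Lambda(h)$. For
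large $k$, \eqref{eq:mod} also gives
\[
\Lambda(h)\eqsim\norm{e^{i'}_kf}_{Y_{\{i\}}}\lesssim\norm{e^{i'}_kf}_Y\lesssim\norm h_{p_i}.
\]
So $\Lambda(h)\eqsim\norm h_{p_i}$.

First take $h=\zeta^i\sum_{k=1}^K\epsilon_ke^i_{3k}$ with signs $\epsilon_k$. Then
$\Lambda(h)\eqsim K^{1/q}$, by \eqref{eq:mod} and the inequalities
$\zeta^i\le\sum_{|n-3k|\le1}|S^{\{i\}}_nh|$, $1\le k\le K$. By Khintchine's inequality,
the average of $\norm h_{p_i}^{p_i}$ over the signs is $\eqsim K^{p_i/2}$. Hence $q=2$.

Next take $h=\varphi^i_k$. Then $\norm h_{p_i}\eqsim2^{k\alpha_i(1-1/p_i)}$, and
$S^{\{i\}}_nh=\varphi^i_n-\varphi^i_{n-1}$ for $1\le n<k$. Let $k\to\infty$. It follows
that $\sup_{n\ge1}|\varphi^i_n-\varphi^i_{n-1}|$ vanishes if $p_i<1$ and is integrable
if $p_i=1$. Both are impossible, because the functions $\varphi^i_n-\varphi^i_{n-1}$
have the same positive $L_1$-norm and tend to zero a.e. Hence $p_i>1$.
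\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:model} and~\ref{thm:power} and of
Corollary~\ref{cor:fubini}]
For the two theorems take $\ell=2$, $A_1=a\,\mathrm{Id}_n$, $A_2=b\,\mathrm{Id}_m$, and
replace $(p_1,p_2,q)$ by $(p,q,r)$. Then $\alpha_1=an$ and $\alpha_2=bm$. As in
\cite[Examples~3.29 and~5.8]{L}, the spaces in \eqref{eq:model} are $Y$, $Y_{\{2\}}$ and
$Y_{\{1\}}$. For the corollary take $\ell=d$, $A_i=1$ and $p_i=p$. The statements now
follow from Theorem~\ref{thm:main}(iii) and Propositions~\ref{prop:values}
and~\ref{prop:zero}.
\end{proof}

\end{document}
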